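\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\E{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\eps{\varepsilon}
\def\jx{\langle x\rangle}
\numberwithin{equation}{section}
\begin{document}

\noindent
{\Large\bf Non-symmetric distorted Brownian motion: the exact non-explosion condition for every Muckenhoupt class}

\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small{\bf Abstract.} We study non-symmetric distorted Brownian motion on $\R^d$ whose invariant density is a Muckenhoupt $A_\beta$-weight and whose divergence free drift is controlled only through its $L^q$-means over unit balls. For all $d\ge2$, $1\le\beta<\infty$ and $1\le q\le\infty$ we find the largest power of $|x|$ at which these means may grow without causing explosion, and we decide every endpoint case. Under this growth condition there is a unique global strong solution from every point where the density is positive. This extends a theorem of R\"ockner, Shin and Trutnau, which requires $\beta\le2$ and a drift that is bounded at infinity. For finite $q$ the critical exponent jumps at $\beta=2$. For Lebesgue measure and $d\ge4$, a uniformly local $L^q$-bound excludes explosion if and only if $q\ge d/3$.}

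\section{Introduction}

Let $m=\rho\,dx$ be a measure on $\R^d$ and let $B$ be a vector field that is divergence free with respect to $m$. The bilinear form
\begin{equation}\label{form}
\E(f,g)=\frac12\int\nabla f\cdot\nabla g\,dm-\int (B\cdot\nabla f)\,g\,dm,\qquad f,g\in C_0^\infty(\R^d),
\end{equation}
describes non-symmetric distorted Brownian motion, that is, the solution to
\begin{equation}\label{sde}
X_t=x+W_t+\int_0^t\Big(\frac{\nabla\rho}{2\rho}+B\Big)(X_s)\,ds,\qquad t<\zeta .
\end{equation}
The local hypotheses (H1), (H2) of Section \ref{S2} give a unique strong solution from every point of $\{\rho>0\}$, up to the lifetime $\zeta$. We ask which conditions at infinity force $\zeta=\infty$.

R\"ockner, Shin and Trutnau \cite[Theorem 5.5]{RST} proved that $\zeta=\infty$ if $\rho$ is a Muckenhoupt $A_\beta$-weight with $\beta\le2$, and $B$ is bounded outside a compact set and has enough local integrability to make \eqref{form} sectorial. In \cite{GT} and \cite[Proposition 3.31]{LST}, boundedness is relaxed to pointwise growth conditions on the radial part of $B$, combined with volume growth. Localized sector conditions and drifts given by antisymmetric matrices are treated in \cite{TT,Lee}.

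For drifts with merely integral bounds, the results known to us concern $\rho\equiv1$ and rest on local maximum estimates. These hold for $B\in L^q$ with $q>d/2$ (see \cite{ZZ}), and even with $q>(d-1)/2$ (see \cite{Z,AD}). They fail at $q=(d-1)/2$ if $d\ge4$ (see \cite{FK,AD}).

Our first aim is a non-explosion theorem for all Muckenhoupt classes, with no sector condition, in terms of the local means
\[
[B]_q(x)=\Big(\frac1{m(B_1(x))}\int_{B_1(x)}|B|^q\,dm\Big)^{1/q},\qquad 1\le q\le\infty .
\]
For $q=\infty$ this is the essential supremum over $B_1(x)$. For $1\le\beta<\infty$ put $n=\beta(d-1)$ and
\begin{equation}\label{gamma}
\gamma_*=1-\beta d\,(1-\theta),\qquad
\theta=\begin{cases}
1-\frac1q&\text{if }\beta>2,\\[2pt]
\frac n{n-2}\big(1-\frac1q\big)&\text{if }\beta\le2\text{ and }q<\frac n2,\\[2pt]
0&\text{if }(d,\beta,q)=(3,1,1),\\
1&\text{otherwise.}
\end{cases}
\end{equation}
We call $(d,\beta,q)$ \emph{exceptional} if $\beta=1$, $d\ge3$ and $q\in\{1,\frac{d-1}2\}$. Theorem \ref{main} states that there is no explosion if $\rho\in A_\beta$ and
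\begin{equation}\label{G}
[B]_q(x)=\begin{cases}o(|x|^{\gamma_*})&\text{in the exceptional cases},\\ O(|x|^{\gamma_*})&\text{in all other cases},\end{cases}\qquad |x|\to\infty .
\end{equation}
The drifts of \cite[Theorem 5.5]{RST} have $[B]_\infty=O(1)$. For $q=\infty$, where $\gamma_*=1$, the pointwise criteria above already apply, so the new content lies in $q<\infty$.

Our second aim is to show that \eqref{G} is exact for every $d\ge2$ (Theorem \ref{sharp}). No larger exponent is admissible, and in the exceptional cases $o$ cannot be replaced by $O$. In particular, for $\rho\equiv1$ and $d\ge4$ a uniformly local $L^q$-bound excludes explosion exactly when $q\ge d/3$. For $d\ge4$ this is below the threshold $(d-1)/2$ for local boundedness. For $\beta>2$ the exponent $\gamma_*=1-\beta d/q$ corresponds to $\int_{B_r}|B|^qdm=O(r^q)$, a growth condition of the kind used for ordinary differential equations in \cite{DL}. So the noise improves the exponent only up to $\beta=2$.

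The paper is organized as follows. Section \ref{S2} recalls the construction of the process and reduces non-explosion to a Liouville property. Section \ref{S3} provides cut-off functions that avoid the concentration set of $B$ and the degeneracy set of $\rho$, together with weighted trace inequalities. Section \ref{S4} proves the non-explosion theorem. Section \ref{S5} constructs the explosive examples. A standard argument is deferred to the Appendix.

\section{Elliptic regularity and the diffusion process}\label{S2}

We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $|F|$ for the Lebesgue measure of a set $F$, and $\jx=1+|x|$. The letters $c,C$ denote positive constants that may change from line to line. As in \cite{RST}, we assume throughout that for some $p>d$ with $p\ge2$:
\begin{itemize}
\item[(H1)] $\rho=\xi^2$ with $\xi\in H^{1,2}_{loc}(\R^d,dx)$, $\rho>0$ a.e., and $|\nabla\rho|/\rho\in L^p_{loc}(\R^d,m)$.
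\item[(H2)] $|B|\in L^p_{loc}(\R^d,m)$ and $\int B\cdot\nabla f\,dm=0$ for all $f\in C_0^\infty(\R^d)$.
\end{itemize}
Let $b=\frac{\nabla\rho}{2\rho}+B$ and $Lf=\frac12\Delta f+b\cdot\nabla f$. We use two known results.

The first is elliptic regularity (\cite[Theorem 1]{BKR}, see \cite[Proposition 2.1]{RST}). Suppose that $\mu$ is a signed Radon measure with $|b|\in L^p_{loc}(|\mu|)$, that $\lambda\ge0$, and that $\int(\lambda-L)f\,d\mu=0$ for all $f\in C_0^\infty(\R^d)$. Then $\mu$ has a continuous density in $H^{1,p}_{loc}(\R^d,dx)$. This applies to $\mu=m$ with $\lambda=0$. We take $\rho$ continuous and put $E=\{\rho>0\}$, so that $|b|\in L^p_{loc}(E,dx)$.

The second is due to Krylov and R\"ockner \cite[Section 2]{KR}. For every $x\in E$, equation \eqref{sde} has a strong solution up to the time $\zeta$ at which it leaves all compact subsets of $E$. It is pathwise and weakly unique among solutions with
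\begin{equation}\label{class}
\int_0^t|b(X_s)|^2ds<\infty\quad\text{for }t<\zeta .
\end{equation}
The laws $(\P_x)_{x\in E}$ form a strong Markov process whose transition semigroup $(P_t)$ is strong Feller on $E$. We say that the process \emph{explodes} if $\P_x(\zeta<\infty)>0$ for some $x\in E$.

Let $\cH$ be the space of bounded $f\in H^{1,2}_{loc}(E,dx)$ with $|\nabla f|\in L^2_{loc}(\R^d,m)$.

\begin{lemma}\label{approx}
Let $f\in\cH$ have bounded support. There are $f_k\in C_0^\infty(E)$, supported in a fixed ball, with $|f_k|\le\|f\|_\infty$, $f_k\to f$ a.e., and $\nabla f_k\to\nabla f$ in $L^2(m)$. In particular $\int B\cdot\nabla f\,dm=0$.
\end{lemma}
\begin{proof}
Let $\chi_\eps=(\sqrt\rho/\eps-1)^+\wedge1$. For every $r$,
\begin{equation}\label{chi}
\int_{B_r}|\nabla\chi_\eps|^2dm\le4\int_{B_r\cap\{\eps<\sqrt\rho<2\eps\}}|\nabla\xi|^2dx\to0\qquad(\eps\to0).
\end{equation}
Hence $f\chi_\eps\to f$ in the stated sense. The support of $f\chi_\eps$ is compact in $E$, so it remains to mollify.
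\end{proof}

For $\lambda>0$, a bounded function $h\in H^{1,2}_{loc}(E,dx)$ is called \emph{$\lambda$-harmonic} if $\E(h,f)+\lambda\int hf\,dm=0$ for all $f\in C_0^\infty(E)$. We write $e_\lambda(h)=|\nabla h|^2+2\lambda h^2$.

\begin{lemma}\label{energy}
Let $h$ be $\lambda$-harmonic with $|h|\le1$. Then $h\in\cH$,
\begin{equation}\label{apriori}
\int_{B_r}e_\lambda(h)\,dm\le4\int_{B_{r+1}}(1+|B|)\,dm,\qquad r>0,
\end{equation}
and for every Lipschitz function $\eta$ with compact support in $\R^d$,
\begin{equation}\label{identity}
\int\eta\,e_\lambda(h)\,dm=-\int(h\nabla h+h^2B)\cdot\nabla\eta\,dm .
\end{equation}
\end{lemma}
\begin{proof}
First let $\eta\in\cH$ have compact support in $E$. Testing with $h\eta$ and using $\int B\cdot\nabla(h^2\eta)\,dm=0$ gives \eqref{identity}. If also $0\le\eta\le1$, then \eqref{identity} for $\eta^2$ and Young's inequality give
\begin{equation}\label{cacc}
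\int\eta^2e_\lambda(h)\,dm\le4\int\big(|\nabla\eta|^2+|B||\nabla\eta|\big)\,dm .
\end{equation}
Take $\eta=\chi_\eps\,((r+1-|x|)^+\wedge1)$ and let $\eps\to0$. By \eqref{chi} we obtain \eqref{apriori}, so $h\in\cH$. Now Lemma \ref{approx} allows the test function $h\eta$ for every Lipschitz $\eta$ with compact support.
\end{proof}

Parts (i) and (ii) of the next result are versions of well-known facts, cf.\ \cite{Sta}. Part (iii) is our main test for explosion. The proof is in the Appendix.

\begin{prop}\label{crit}
\begin{itemize}
\item[(i)] If for some $\lambda>0$ every $\lambda$-harmonic function vanishes, then the process does not explode.
\item[(ii)] If the assumption of (i) holds both for $B$ and for $-B$, then $m$ is invariant for $(P_t)$, and the generator of $(P_t)$ on $L^1(m)$ is the closure of $(L,C_0^\infty(\R^d))$.
\item[(iii)] Let $\chi$ be locally Lipschitz with $\chi,|\nabla\chi|\in L^2(m)$ and $B\cdot\nabla(\chi^2)\in L^1(m)$. If $\int B\cdot\nabla(\chi^2)\,dm>\int|\nabla\chi|^2dm$, then the process explodes.
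\end{itemize}
\end{prop}

\section{Cut-off functions and trace inequalities for $A_\beta$-weights}\label{S3}

For a cube $Q$ let $l(Q)$ be its side length and $f_Q=m(Q)^{-1}\int_Qf\,dm$. The weight $\rho$ belongs to $A_\beta$ if there is a constant $A$ with
\begin{equation}\label{Ab}
\Big(\frac1{|Q|}\int_Qf\,dx\Big)^\beta\le A\,(f^\beta)_Q\qquad\text{for all cubes $Q$ and all }f\ge0 .
\end{equation}
For $\beta>1$ this is equivalent to $m(Q)\big(\int_Q\rho^{-1/(\beta-1)}dx\big)^{\beta-1}\le A|Q|^\beta$, and balls may be used in place of cubes. The classes increase with $\beta$. By \eqref{Ab}, $m$ is doubling and $m(B_r)\le Cr^{\beta d}$ for $r\ge1$. If $\rho\in A_\beta$ with $\beta>1$, then $\rho\in A_{\beta'}$ for some $\beta'<\beta$. For these facts see \cite[Chapter V]{Ste}.

In this section $\rho\in A_\beta$. Dyadic cubes are half-open and have side at most $1$. For $z\in\Z^d$ put
\[
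Q_z=z+[0,1)^d,\qquad\tilde Q_z=z+[-1,2)^d,\qquad m_z=m(\tilde Q_z),\qquad b_z=\big((|B|^q)_{\tilde Q_z}\big)^{1/q},
\]
with the usual modification for $q=\infty$. We only consider $z$ with $b_z<\infty$. All constants are independent of $z$.

Gaining one dimension by choosing good slices is an idea of Frehse and R\r u\v zi\v cka, used for elliptic equations by Kontovourkis and by Bella and Sch\"affner; see \cite{BS} and the account in \cite{AD}. Here the slices are chosen separately around each unit cube, and they have to be good for the weight as well as for the drift.

\begin{lemma}\label{cutoff}
There are a Lipschitz function $\eta_z$ with $1_{Q_z}\le\eta_z\le1_{\tilde Q_z}$ and $|\nabla\eta_z|\le2$, and a function $V_z\ge0$ vanishing outside $\tilde Q_z$, such that $|B||\nabla\eta_z|=b_zV_z$ and
\begin{equation}\label{morrey}
(V_z^q)_Q\le C\,l(Q)^{-n}\qquad\text{for every dyadic cube }Q\subset\tilde Q_z .
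\end{equation}
For $q=\infty$, \eqref{morrey} is replaced by $V_z\le2$.
\end{lemma}
\begin{proof}
The cases $q=\infty$ and $b_z=0$ are trivial. Otherwise let $\nu$ be the measure $|B|^qm$ on $\tilde Q_z$, normalized to mass one. If $\beta>1$, add to it the measure $\sigma=\rho^{-1/(\beta-1)}dx$ on $\tilde Q_z$, also normalized to mass one. Call a dyadic cube $Q\subset\tilde Q_z$ \emph{bad} if $\nu(Q)>4l(Q)$. The maximal bad cubes are disjoint, so their side lengths sum to at most $\frac12$.

Let $\pi(x)$ be the distance from $x$ to $Q_z$ in the maximum norm. It maps each cube $Q$ onto an interval of length at most $l(Q)$. Hence the set $S$ of points in $[0,1]$ that lie in no $\pi(Q)$ with $Q$ bad has $|S|\ge\frac12$. Define
\[
\eta_z(x)=\frac{|S\cap[\pi(x),\infty)|}{|S|},\qquad V_z=\frac{|B||\nabla\eta_z|}{b_z}.
\]
Then $\eta_z$ has the stated properties and is constant on every bad cube. So \eqref{morrey} is trivial for bad cubes.

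Let $Q$ be a cube that is not bad, and put $l=l(Q)$. Then $\int_QV_z^q\,dm\le2^{q+2}\,l\,m_z$, and it suffices to show that $m(Q)\ge c\,l^{n+1}m_z$. For $\beta=1$ this follows from \eqref{Ab}, since $n+1=d$. For $\beta>1$, H\"older's inequality and the $A_\beta$-condition on $\tilde Q_z$ give
\[
l^{\beta d}\le m(Q)\,\sigma(Q)^{\beta-1}\le m(Q)\,\big(4l\,\sigma(\tilde Q_z)\big)^{\beta-1}\le C\,m(Q)\,l^{\beta-1}/m_z ,
\]
and $\beta d-(\beta-1)=n+1$.
\end{proof}

\begin{lemma}\label{trace}
Let $h\in\cH$ with $|h|\le1$, and put
\[
I_z=\int V_zh^2dm,\qquad G_z=\int_{\tilde Q_z}|\nabla h|^2dm,\qquad H_z=\int_{\tilde Q_z}h^2dm .
\]
\begin{itemize}
\item[(a)] If $\theta<1$, then $I_z\le C\,m_z^{1-\theta}(G_z+H_z)^\theta$.
\item[(b)] If $q=\infty$, or if $\beta\le2$ and $q>n/2$, then $I_z\le\eps G_z+C_\eps H_z$ for every $\eps>0$.
\item[(c)] If $\beta=1$ and $q=n/2>1$, then $I_z\le C(G_z+H_z)$.
\end{itemize}
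\end{lemma}
\begin{proof}
We drop the index $z$, integrate over $\tilde Q_z$ only, and normalize $m_z=1$. By Lemma \ref{approx} we may assume that $h$ is smooth. The case $q=\infty$ is trivial, so let $q<\infty$. Since $\int V^qdm\le C$, H\"older's inequality gives
\begin{equation}\label{holder}
\int Vf^2dm\le C\Big(\int f^2dm\Big)^{1-1/q}\qquad\text{for }|f|\le2 .
\end{equation}
This proves (a) if $\beta>2$ or $q=1$. From now on $\beta\le2$, so $\rho\in A_2$.

Let $\Pi_jf$ be the function that equals the Lebesgue mean of $f$ on each dyadic cube of side $2^{-j}$. The unweighted $L^1$-Poincar\'e inequality on cubes gives
\begin{equation}\label{tele}
|\Pi_{j+1}f-\Pi_jf|\le C2^{-j}\,\Pi_j|\nabla f| .
\end{equation}
Write $\|\cdot\|$ and $\|\cdot\|_V$ for the norms of $L^2(m)$ and $L^2(Vm)$. By \eqref{morrey}, $V_Q\le C2^{jn/q}$ if $l(Q)=2^{-j}$. So \eqref{Ab} with exponent $2$ gives
\begin{equation}\label{level}
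\|\Pi_jf\|\le C\|f\|,\qquad\|\Pi_jf\|_V\le C2^{jn/(2q)}\|f\| .
\end{equation}

(b) By \eqref{tele} and \eqref{level}, for every $J\ge0$,
\[
\|h\|_V\le C2^{Jn/(2q)}H^{1/2}+C\sum_{j\ge J}2^{-j(1-n/(2q))}G^{1/2}.
\]
The series converges, so it suffices to take $J$ large.

(a) It remains to treat $1<q<n/2$. Put $e=G+H$. Since $I\le C$, we may assume $0<e\le1$. Choose $J\ge0$ with $2^{-J(n-2)}$ comparable to $e$. Summing \eqref{tele} over $j<J$ and using \eqref{level} gives
\[
\|\Pi_Jh\|_V^2\le C2^{J(n/q-2)}e\le Ce^\theta .
\]
Summing over $j\ge J$ gives $\|h-\Pi_Jh\|^2\le C4^{-J}e\le Ce^{n/(n-2)}$. Hence $\|h-\Pi_Jh\|_V^2\le Ce^\theta$ by \eqref{holder}.

(c) This is an inequality of Fefferman--Phong type, and we adapt the argument of \cite{CF}. By monotone convergence we may assume that $V$ is bounded. Let $U(x)=\sup_{Q\ni x}((V^q)_Q)^{1/q}$, the supremum being over dyadic cubes. Then $V\le U$ a.e.

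Fix a dyadic $Q$ and let $a=\sup_{Q'\supset Q}((V^q)_{Q'})^{1/q}$. For $t>a$, the weak type inequality for the dyadic maximal function gives $m(Q\cap\{U>t\})\le(a/t)^q\,m(Q)$. As $q>1$, it follows that $U_Q\le Ca$. By \eqref{morrey} and the definition of $U$,
\[
U_Q\le C\min\big\{l(Q)^{-2},\ \inf_QU\big\},\qquad\text{hence}\qquad\sum_{Q\ni x}l(Q)\,U_Q\le C\,U(x)^{1/2}.
\]
Now apply \eqref{tele} to $h^2$, and use $\Pi_jf\le Af_Q$ on cubes $Q$ of side $2^{-j}$, which is \eqref{Ab} for $\beta=1$. We obtain
\[
\int Uh^2dm\le CH+C\int|h||\nabla h|\sum_{Q\ni x}l(Q)U_Q\,dm\le CH+CG^{1/2}\Big(\int Uh^2dm\Big)^{1/2}.
\]
The left-hand side is finite, and (c) follows.
\end{proof}

\section{Non-explosion and global strong solutions}\label{S4}

\begin{prop}\label{liouville}
Let $\rho\in A_\beta$ and assume \eqref{G}. If $\lambda$ is large enough, every $\lambda$-harmonic function vanishes.
\end{prop}
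\begin{proof}
If $\beta>1$ and $\theta\in\{0,1\}$, we first decrease $\beta$ slightly. For $\theta=1$ this puts us in the situation of Lemma \ref{trace}(b). For $\theta=0$ it preserves $\theta$ and increases $\gamma_*$. So it suffices to treat four cases:
\begin{enumerate}
\item $0<\theta<1$ and $[B]_q=O(|x|^{\gamma_*})$;
\item $\theta=0$ and $[B]_q=o(|x|^{\gamma_*})$;
\item Lemma \ref{trace}(b) applies and $[B]_q=O(|x|)$;
\item Lemma \ref{trace}(c) applies and $[B]_q=o(|x|)$.
\end{enumerate}
By doubling, $b_z\le C\sup_{\tilde Q_z}[B]_q$, so $b_z$ satisfies the same bound as $|z|\to\infty$.

Let $\lambda\ge1$ and suppose that $h\neq0$ is $\lambda$-harmonic with $|h|\le1$. Put
\[
C_k=[-k,k)^d,\qquad\Phi_k=\int_{C_k}e_\lambda(h)\,dm .
\]
In all four cases $b_z=O(|z|)$, so \eqref{apriori} gives $\Phi_k\le Ck^{\beta d+1}$. Since $\Phi_k>0$ for large $k$, this forces
\begin{equation}\label{ratio}
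\limsup_{K\to\infty}\Phi_K/\Phi_{2K}\ge2^{-\beta d-1}.
\end{equation}

For large $k$ let $\eta=\max\{\eta_z:Q_z\subset C_k\}$. This function equals $1$ on $C_k$ and vanishes outside $C_{k+1}$. At almost every point outside $C_k$, its gradient is the gradient of some $\eta_z$ with $Q_z\subset C_k\setminus C_{k-1}$. Therefore \eqref{identity} and $2|h||\nabla h|\le e_\lambda(h)$ give
\[
\Phi_k\le\Phi_{k+1}-\Phi_k+\sum_{Q_z\subset C_k\setminus C_{k-1}}b_zI_z .
\]
Let $Z_K=\{z:Q_z\subset C_{2K-1}\setminus C_{K-1}\}$, $g_K=\max_{Z_K}b_z$ and $\Lambda_K=\Phi_{2K}-\Phi_{K-2}$. Summing over $K\le k<2K$ yields
\begin{equation}\label{key}
\Phi_K\le\frac{\Lambda_K}K+\frac{g_K}K\sum_{z\in Z_K}I_z .
\end{equation}
The cubes $\tilde Q_z$, $z\in Z_K$, lie in $C_{2K}\setminus C_{K-2}$ and overlap at most $3^d$ times.

In cases 1 and 2, Lemma \ref{trace}(a) and H\"older's inequality give
\[
\sum_{z\in Z_K}I_z\le C\,m(C_{2K})^{1-\theta}\Lambda_K^\theta\le CK^{1-\gamma_*}\Lambda_K^\theta,
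\]
and so
\[
\Phi_K\le\Lambda_K/K+C\,g_KK^{-\gamma_*}\Lambda_K^\theta .
\]
If $(\Phi_k)$ is bounded, then $\Lambda_K\to0$. The right-hand side then tends to zero in both cases, which contradicts $h\ne0$. If $(\Phi_k)$ is unbounded, then $\Lambda_K\le\Phi_{2K}$ and $\theta<1$ give $\Phi_K/\Phi_{2K}\to0$, which contradicts \eqref{ratio}.

In case 3 we have $g_K\le C'K$, with $C'$ independent of $\lambda$ and $h$. Fix $\eps$ with $3^dC'\eps<2^{-\beta d-1}$, and let $\lambda\ge C_\eps/\eps$. Then $\sum_{Z_K} I_z\le3^d\eps\Lambda_K$, so \eqref{key} contradicts \eqref{ratio}.

In case 4 we have $\sum_{Z_K} I_z\le C\Lambda_K$ and $g_K/K\to0$. Again \eqref{key} contradicts \eqref{ratio}.
\end{proof}

Condition \eqref{G} does not change when $B$ is replaced by $-B$. Propositions \ref{crit} and \ref{liouville} therefore give our main result.

\begin{thm}\label{main}
Let $d\ge1$, $1\le\beta<\infty$ and $1\le q\le\infty$. Assume (H1), (H2), $\rho\in A_\beta$ and \eqref{G}. Then for every $x\in E$ equation \eqref{sde} has a strong solution with $\zeta=\infty$, which is pathwise and weakly unique in the class \eqref{class}. Its transition semigroup is strong Feller on $E$ and has $m$ as an invariant measure. Its generator on $L^1(m)$ is the closure of $(L,C_0^\infty(\R^d))$.
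\end{thm}

\begin{remark}
Suppose that \eqref{form} also satisfies the sector condition (H3) of \cite{RST}. By \cite[Theorem 4.1]{RST}, the process is then associated with the closure of \eqref{form}, and Theorem \ref{main} shows that this Dirichlet form is conservative.
\end{remark}

\section{Explosive examples}\label{S5}

Let $d\ge2$. In all examples $\rho$ is positive and locally Lipschitz, $B$ is locally bounded and $\operatorname{div}(\rho B)=0$. So (H1) and (H2) hold and $E=\R^d$.

Let $\Gamma$ be the union of all lines parallel to a coordinate axis that meet $\Z^d$, and let $\delta(x)=\operatorname{dist}(x,\Gamma)$. Fix $\psi(x)=\psi_0(x_1+\dots+x_d)$, where $\psi_0$ is smooth and increases from $0$ on $(-\infty,0]$ to $1$ on $[1,\infty)$. We first thicken the P\'olya urn flow on $\Z^d$, which is familiar from proofs of transience \cite{LP}.

\begin{lemma}\label{flow}
Let $0<w_z\le\frac14$ for $z\in\Z^d$. Let $\underline w(x)$ and $\overline w(x)$ be the minimum and the maximum of $w_z$ over $|z-x|\le2$. There is a vector field $J$ with $\operatorname{div}J=0$ which vanishes on $\{\delta>\overline w\}$ and satisfies
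\[
|J(x)|\le C\jx^{1-d}\,\overline w(x)\,\underline w(x)^{-d},\qquad\int_{B_1(x)}|J|\,dy\le C\jx^{1-d}.
\]
Moreover $J\cdot\nabla(\psi^2)$ has bounded support and Lebesgue integral $1$.
\end{lemma}
\begin{proof}
Let $Z_0=0$, and let $Z_{k+1}=Z_k+e_i$ with conditional probability $(Z_k^i+1)/(k+d)$. By induction, $Z_k$ is uniformly distributed on the points with nonnegative integer coordinates summing to $k$. Put $Z_{-k}=-Z_k$. Then the path $(Z_k)_{k\in\Z}$ visits a given $z$ with probability at most $C\langle z\rangle^{1-d}$.

Let $Y$ be independent of the path and uniform on $B_1$. Let $c(t)$, $t\in\R$, be the piecewise linear curve with $c(k)=Z_k+w_{Z_k}Y$. Define $J$ by
\[
\int J\cdot F\,dx=\EE\int_\R F(c(t))\cdot\dot c(t)\,dt
\]
for continuous vector fields $F$ with compact support. The sum of the coordinates of $c(t)$ is $t+O(1)$. Taking $F$ to be a gradient therefore gives $\operatorname{div}J=0$ and the last assertion.

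Condition on the step from $Z_k=z$ to $Z_{k+1}=z'$. For $0\le t\le1$, the point $c(k+t)$ is uniform on the ball with centre $(1-t)z+tz'$ and radius $(1-t)w_z+tw_{z'}$. If this ball contains $x$, its radius lies between $\underline w(x)$ and $\overline w(x)$, and $t$ lies in an interval of length $2\overline w(x)$. Since $|\dot c|\le2$, the remaining assertions follow.
\end{proof}

\begin{lemma}\label{weight}
Let $f\ge0$ be Lipschitz, and suppose that for some $k>0$
\begin{equation}\label{codim}
|B_r(x)\cap\{f<t\}|\le Ct^kr^{d-k}\qquad\text{for }x\in\R^d,\ 0<t\le r\le1 .
\end{equation}
Let each of $\eps,\mu$ be a function of the form $c\jx^{-\tau}$ with $0<c\le1$ and $\tau\ge0$. Let $\beta>1$, $0\le\alpha<d(\beta-1)$ and $0\le a<k(\beta-1)$. Then
\[
\rho=\jx^\alpha g^a,\qquad g=\min\{1,(f+\eps)/\mu\},
\]
belongs to $A_\beta$, and $m(B_1(x))$ is comparable to $\jx^\alpha$.
\end{lemma}
\begin{proof}
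Put $a'=a/(\beta-1)<k$ and let $r\le1$. On $B_r(x)$ the functions $\langle\cdot\rangle$, $\eps$, $\mu$ are comparable to their values at $x$. The Lebesgue mean of $(f+\eps)^{-a'}$ over $B_r(x)$ is at most $Cr^{-a'}$ by \eqref{codim}. It is also at most $C\eps(x)^{-a'}$, and at most $Cf(x)^{-a'}$ if $f(x)>2r\operatorname{Lip}(f)$. Put
\[
\bar g=\min\{1,(r+f(x)+\eps(x))/\mu(x)\}.
\]
Then $g\le C\bar g$ on $B_r(x)$, and the mean of $g^{-a'}$ is at most $C\bar g^{-a'}$. This is the $A_\beta$-condition for $r\le1$.

For $r=1$ we have $\bar g=1$, so the means of $g^a$ and $g^{-a'}$ over unit balls are bounded. By H\"older's inequality the former are also bounded below. Covering larger balls by unit balls reduces the $A_\beta$-condition for them to that of $\jx^\alpha$, which holds for $0\le\alpha<d(\beta-1)$.
\end{proof}

\begin{prop}\label{network}
Let $\theta<1$ and $\gamma>\gamma_*$. There are $\rho\in A_\beta$ and $B$ with $[B]_q=O(|x|^\gamma)$ such that the process explodes. If $\beta=1$ we can take $\rho\equiv1$, and if $\beta=q=1$ we can also take $\gamma=\gamma_*$.
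\end{prop}
\begin{proof}
In each of the three cases below we choose $\rho$, numbers $w_z$, and a locally Lipschitz function $\chi_0$ such that $\chi_0,|\nabla\chi_0|\in L^2(m)$ and $\chi_0=1$ near $\{\delta\le\overline w\}$. We then put $\chi=\chi_0\psi$ and $B=\kappa J/\rho$ with a constant $\kappa$. By Lemma \ref{flow},
\[
\int B\cdot\nabla(\chi^2)\,dm=\kappa .
\]
So for large $\kappa$ the process explodes, by Proposition \ref{crit}(iii).

In the first two cases let $w(x)=w_0\jx^{-\tau}$ with $\tau>0$. Take $w_0$ so small that $w\le\frac14$ and $\operatorname{Lip}(w)\le\frac1{4\sqrt d}$. Put $w_z=3^{-\tau-1}w(z)$. Then $\overline w\le w/3$ and $|J|\le C\jx^{1-d}w^{1-d}$. Write $D=d+\alpha$.

\emph{Case I: $\beta\le2$ and $q<n/2$.} The function $f=\delta$ satisfies \eqref{codim} with $k=d-1$. Take $\rho$ from Lemma \ref{weight} with $\eps=w$ and $\mu=1$. If $\beta=1$, take $a=\alpha=0$, so that $\rho\equiv1$. Since $n>2$, we may assume that $\nu:=d-1+a>2$. On $\{\delta<2w\}$ the weight is comparable to $\jx^\alpha w^a$. Hence $\chi_0=(2-\delta/w)^+\wedge1$ satisfies
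\begin{equation}\label{cap}
\int_{B_1(x)}(\chi_0^2+|\nabla\chi_0|^2)\,dm\le C\jx^\alpha w(x)^{\nu'}
\end{equation}
with $\nu'=\nu-2$.

\emph{Case II: $\beta>2$.} We make the weight very small on the walls $\{\delta=2w\}$. The function $f=|\delta-2w|$ satisfies \eqref{codim} with $k=1$. Indeed, on a unit ball $\delta$ is the minimum of the distances $\delta'$ to boundedly many lines. Split space according to the largest coordinate of the displacement from such a line, and its sign. On each piece, $\delta'-2w$ is monotone in that coordinate, with slope at least $\frac1{2\sqrt d}$ in modulus. Fubini's theorem now gives \eqref{codim}.

Take $\rho$ from Lemma \ref{weight} with $1<a<\beta-1$, $\mu=w$ and $\eps=w^N$, where $N(a-1)\ge a+d-1$. Then $\rho=\jx^\alpha$ on $\{\delta<w\}$. Let $\chi_0=((2w-\delta)/\eps)^+\wedge1$. Its gradient is bounded by $C/\eps$ and vanishes outside $\{f\le\eps\}$, where $g\le2\eps/w$. So
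\[
\int_{B_1(x)}|\nabla\chi_0|^2dm\le C\jx^\alpha\eps^{a-1}w^{-a}\le C\jx^\alpha w^{d-1}.
\]
Thus \eqref{cap} holds with $\nu'=\nu:=d-1$.

In both cases \eqref{cap} gives $\chi_0,|\nabla\chi_0|\in L^2(m)$ as soon as $\tau\nu'>D$. Moreover $|B|\le C\jx^{1-D}w^{-\nu}$, and $B$ is carried by a proportion at most $Cw^\nu$ of the $m$-measure of $B_1(x)$. Therefore
\[
[B]_q(x)\le C\jx^{1-D+\tau\nu(1-1/q)}.
\]
Let $\tau\downarrow D/\nu'$ and $D\uparrow\beta d$, and in Case I let $\nu\uparrow n$. The exponent then tends to $1-\beta d+\beta d\theta=\gamma_*$. If $\beta=q=1$, it equals $1-d=\gamma_*$.

\emph{Case III: $(d,\beta,q)=(3,1,1)$.} Take $\rho\equiv1$, $w_z=\exp(-200\langle z\rangle^4)$ and
\[
\chi_0=\big(\jx^{-4}\log(1/\delta)-1\big)^+\wedge1 .
\]
Then $\overline w<e^{-2\jx^4}$. We have $\chi_0=1$ for $\delta\le e^{-2\jx^4}$ and $\chi_0=0$ for $\delta\ge e^{-\jx^4}$. In between, $|\nabla\chi_0|\le\jx^{-4}/\delta+8$. So the integral of $\chi_0^2+|\nabla\chi_0|^2$ over $B_1(x)$ is at most $C\jx^{-4}$, which is integrable over $\R^3$. Finally $[B]_1\le C\jx^{-2}$ by Lemma \ref{flow}.
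\end{proof}

The remaining exceptional case needs a different construction. For $q=(d-1)/2$, a tube of radius $w$ with speed $|x|/w^2$ has the same local norm for every $w$. But the particle leaks out of it with a fixed probability on every scale of $|x|$. We therefore place tubes of many radii in different unit cubes, and after each scale we move the particles that have strayed into wider tubes. The logarithmic profile of a single tube resembles the counterexamples to local boundedness in \cite{FK,AD}.

\begin{prop}\label{corner}
Let $d\ge4$, $q=(d-1)/2$ and $\rho\equiv1$. There is a smooth divergence free $B$ with $[B]_q=O(|x|)$ such that the process explodes.
\end{prop}
\begin{proof}
Here $n=d-1\ge3$. Write $x=(s,y)\in\R\times\R^n$ and $X=(S,Y)$. Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. We fix large constants $M$, then $K\ge M$, then $k_0$. A quantity indexed by $k\ge k_0$ is called \emph{moderate} if it is bounded by $e^{C\sqrt k}$, where $C$ may depend on $M$ and $K$.

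\smallskip
\emph{Step 1: the field.} Put $R_k=M^k$ and $N_k=\lfloor\sqrt k\rfloor$. For $0\le j\le N_k$ put $z_j=5je_n$ and $w_{k,j}=2^{j-3N_k}$. Let $\omega\in C_0^\infty(B_2)$ with $1_{B_1}\le\omega\le1$, and define
\[
\phi(y)=\frac1{(e+|y|^2)\log(e+|y|^2)},\qquad
\alpha_k(y)=KR_k\sum_{j=0}^{N_k}w_{k,j}^{-2}\,\phi\Big(\frac{y-z_j}{w_{k,j}}\Big)\,\omega(y-z_j).
\]
Let $\Psi_k(y)=\int_0^{y_1}\alpha_k(t,y_2,\dots,y_n)\,dt$. The drift is
\[
B=(s,-y_1e_1)+\tilde B,
\]
where $\tilde B$ is defined as follows.

For given $k$ put $U=R_{k+1}$, $\Lambda=U^{1/10}$ and $s_k=U-7\Lambda$. On $\{R_k\le s\le s_k\}$ let $\tilde B=(\alpha_k,0)$. For $k=k_0$ use this formula for all $s\le s_k$. Divide the \emph{block} $\{s_k\le s\le U\}$ into seven slabs of length $\Lambda$. On each slab let $\vartheta(s)$ increase smoothly from $0$ to $1$, be constant within distance $1$ of the ends, and satisfy $\vartheta'\le2/\Lambda$ and $|\vartheta''|\le1$. Put
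\[
\tilde B=\begin{cases}
\big((1-\vartheta)\alpha_k,\ \vartheta'\Psi_ke_1\big)&\text{on slab }1,\\
\big(0,\ U\vartheta'F_l(y)\big)&\text{on slab }l=2,\dots,6,\\
\big(\vartheta\alpha_{k+1},\ -\vartheta'\Psi_{k+1}e_1\big)&\text{on slab }7 .
\end{cases}
\]
Each map $y\mapsto y+F_l(y)$ will be a smooth \emph{shear}. This means that, with $y=(u,v)\in\R\times\R^{n-1}$, the field $F_l$ has the form $(f(v),0)$ or $(0,g(u))$. The $F_l$ are chosen in Step 2 and have moderate $C^2$-norms.

The field $B$ is smooth and divergence free. The $C^2$-norms of $\Psi_k/U$ and $\Psi_{k+1}/U$ are moderate. So for large $k_0$ we have $|B|\le C|x|+\alpha_k+\alpha_{k+1}$ on $\{R_k\le s\le R_{k+1}\}$. The norm of $w^{-2}\phi(\cdot/w)$ in $L^{n/2}(\R^n)$ does not depend on $w$, and it is finite because $n>2$. Each unit ball meets boundedly many of the tubes. Hence $[B]_q=O(|x|)$.

On $\{s_k-1\le s\le U\}$ we compare $B$ with $\bar B=(U,0)+\tilde B$. The flow of $\bar B$ carries $(s_k,y)$ to $(s,\Theta_s(y))$. It conserves $y+(1-\vartheta)\Psi_ke_1/U$ on slab 1 and $y+\vartheta\Psi_{k+1}e_1/U$ on slab 7. On slab $l$ it acts as $y\mapsto y+\vartheta F_l(y)$. Thus
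\[
\Theta_U=T_+^{-1}\circ\Sigma\circ T,\qquad T(y)=y+\frac{\Psi_k(y)}Ue_1,\qquad T_+(y)=y+\frac{\Psi_{k+1}(y)}Ue_1,
\]
where $\Sigma$ is the composition of the five shears. Let $I(s,y)=\Theta_s^{-1}(y)$. Then $\bar B\cdot\nabla I=0$. Since $\partial_1\Psi_k\ge0$ and $\partial_1\Psi_{k+1}\ge0$, the maps $T^{-1}$ and $T_+^{-1}$ have moderate Lipschitz constants, and $I(s,y)-y$ and $\Theta_s(y)-y$ have moderate $C^2$-norms in $(s,y)$.

\smallskip
\emph{Step 2: the shears.} Call a pair of integers $(j,i)$ \emph{admissible} if $0\le j,i\le N_k$ and its \emph{label} $(j+2i-11)^+$ is at most $N_k$. Put $r_{j,i}=2^iw_{k,j}\le\frac12$.

Take a grid of cubes in $\R^n$ with mesh $\ell$. Its offset will be fixed in Step 5. We choose $1/\ell$ moderate but so large that the following holds. Every cube meeting $T(\overline B_{r_{j,i}}(z_j))$ lies in $T(B_{2r_{j,i}}(z_j))$. Every cube meeting $T_+(B_{w/4}(z_j))$, where $w=w_{k+1,j}$, lies in $T_+(B_{w/2}(z_j))$.

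To each cube that meets $T(\overline B_{r_{j,i}}(z_j))$ for some admissible pair, assign the least label of such a pair. On $B_1(z_j)$ the Jacobian of $T$ is
\[
1+\alpha_k/U\le2KM^{-1}|y-z_j|^{-2}.
\]
So the cubes with label $j'$ have total volume at most
\[
CKM^{-1}\sum_{j+2i\le j'+11}r_{j,i}^{\,n-2}\le CKM^{-1}w_{k,j'}^{\,n-2}.
\]
With $w=w_{k+1,j'}\ge w_{k,j'}/8$, the cubes contained in $T_+(B_{w/2}(z_{j'}))$ have total volume at least
\[
|T_+(B_{w/4}(z_{j'}))|\ge cKw_{k,j'}^{\,n-2}.
\]
In these two bounds $c$ and $C$ depend only on $n$. We fix $M\ge\max\{2,C/c\}$. Then there is an injection $\pi$ that sends each cube with label $j'$ to a cube contained in $T_+(B_{w/2}(z_{j'}))$.

We realize $\pi$ by five shears, using a standard coding trick. Identify the cubes with points of $\Z\times\Z^{n-1}$. All labelled cubes $P$ and their images $\pi P$ lie in $[-H,H]^n$ for a moderate integer $H$. Let $\sigma(u,v)=(u+f(v),v)$, where $f$ maps $\Z^{n-1}\cap[-H,H]^{n-1}$ injectively into $(2H+1)\Z$ and has moderate values. Then the first coordinate of $\sigma(P)$ determines $P\in[-H,H]^n$. Perform the following shears in order.
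\begin{enumerate}
\item Apply $\sigma$. Now $u$ determines $P$.
\item Change $v$ to $(u,0,\dots,0)$. Now $v$ determines $P$.
\item Change $u$ to the first coordinate of $\sigma(\pi P)$. Since $\pi$ is injective, $u$ determines $P$.
\item Change $v$ to the last $n-1$ coordinates of $\pi P$.
\item Apply $\sigma^{-1}$.
\end{enumerate}
The result is $\pi P$, and all displacements are moderate. Set them equal to zero where they have not been defined.

Call the concentric cube of side $(1-k^{-2})\ell$ the \emph{core} of a grid cube. Multiply the displacements by $\ell$ and extend them by smooth bump functions, so that they are constant on cores. This gives $F_2,\dots,F_6$ with moderate $C^2$-norms, and $\Sigma$ translates the core of each labelled cube $P$ onto the core of $\pi P$. We have shown:
\begin{itemize}
\item[($*$)] If $(j,i)$ is admissible, $|y-z_j|\le r_{j,i}$ and $T(y)$ lies in a core, then $|\Theta_U(y)-z_{j'}|\le w_{k+1,j'}/2$ for some $j'\le(j+2i-11)^+$.
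\end{itemize}

\emph{Step 3: motion along a tube.} Start at $(R_k,y)$ with $|y-z_j|\le w:=w_{k,j}$. Put $Z=(Y-z_j)/w$ and $\mathcal L=\log(e+|Z|^2)$. Let $\tau$ be the first time at which $S=s_k$, or $S=R_k-1$, or $|Z|=2^{N_k}$. Before $\tau$ the drift is
\[
\big(S+KR_kw^{-2}\phi(Z),\ -Y_1e_1\big).
\]
We have $\Delta_y\mathcal L^6\le C_nw^{-2}\phi(Z)\mathcal L^6$. Also $y_1\partial_1\mathcal L\ge0$, because $z_j\cdot e_1=0$. Fix $K\ge\max\{1,C_n\}M$. Then It\^o's formula shows that $\mathcal L^6e^{-(S-R_k)/R_{k+1}}$, stopped at $\tau$, is a supermartingale. Hence $\EE\mathcal L_\tau^6\le2^6e$.

Let $i$ be the least nonnegative integer with $|Z_\tau|\le2^i$. Then $i\le N_k$ and $i\le2\mathcal L_\tau$, so
\begin{equation}\label{mom}
\EE\,i^6\le4^6e,\qquad\EE(2i-11)\le-1 .
\end{equation}
In particular $\P(|Z_\tau|=2^{N_k})\le CN_k^{-6}$. The drift of $S$ is at least $R_k/2$, so $\P(S_\tau=R_k-1)\le e^{-R_k}$. Since $w\le4^{-N_k}$, the drift of $S$ is also at least $cKR_k4^{N_k}/N_k$. Thus
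\begin{equation}\label{tube}
\P(S_\tau\ne s_k)\le Ck^{-3},\qquad\EE\tau\le CN_k4^{-N_k}.
\end{equation}

\emph{Step 4: crossing a block.} Start at $(s_k,y)$ with $|y|\le5N_k+1$. Let $\tau'$ be the first time at which $S=U$, or $S=s_k-1$, or $|I(X)-y|=U^{-1/4}$. Before $\tau'$ the drift of $S$ is at least $U/2$. So
\[
\EE\tau'\le14U^{-9/10},\qquad\P(S_{\tau'}=s_k-1)\le e^{-U}.
\]
Before $\tau'$, $|Y|$ is moderate, and so $|B-\bar B|\le9\Lambda$. Since $\bar B\cdot\nabla I=0$, It\^o's formula gives
\[
\EE|I(X_{\tau'})-y|\le e^{C\sqrt k}\big((\EE\tau')^{1/2}+\Lambda\,\EE\tau'\big)\le U^{-2/5}
\]
for large $k_0$. Hence, with probability at least $1-U^{-1/10}$,
\begin{equation}\label{block}
S_{\tau'}=U\quad\text{and}\quad|Y_{\tau'}-\Theta_U(y)|\le e^{C\sqrt k}U^{-1/4}\le w_{k+1,0}/2 .
\end{equation}

\emph{Step 5: conclusion.} Start at $(R_{k_0},z_0)$ and put $j_{k_0}=0$. Stage $k$ begins at a point $(R_k,y)$ with $|y-z_{j_k}|\le w_{k,j_k}$. We run Step 3, obtain $i=i_k$, and then run Step 4. The stage \emph{fails} if one of the following occurs:
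\begin{itemize}
\item[(a)] $S_\tau\ne s_k$;
\item[(b)] $D_k:=(j_k+2i_k-11)^+>N_k$;
\item[(c)] $T(Y_\tau)$ does not lie in a core;
\item[(d)] \eqref{block} does not hold.
\end{itemize}
If the stage does not fail, then by ($*$) stage $k+1$ begins with some $j_{k+1}\le D_k$. Put $D_k=0$ if stage $k$ is not reached.

By the strong Markov property, the probabilities of first failing at stage $k$ through (a) or (d) are $O(k^{-3})$. By \eqref{mom} and the binomial formula,
\[
\EE(j+2i-11)^6\le j^6-6j^5+C(1+j^4)\le j^6+C\qquad\text{for all }j\ge0 .
\]
Hence $\EE D_k^6\le Ck$, and (b) has probability at most $CkN_k^{-6}=O(k^{-2})$.

For (c), note that up to the time $\tau$ of stage $k$ the process stays in $\{s\le s_k\}$. So its law up to that time does not depend on the grids of the blocks $k,k+1,\dots$. If the offset of the grid is uniformly random, a given point misses the cores with probability at most $nk^{-2}$. We can therefore choose the offsets one after another so that first failing at stage $k$ through (c) has probability at most $nk^{-2}$.

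For large $k_0$, with positive probability no stage fails. By \eqref{tube} and Step 4, the total duration of all stages has finite expectation. So with positive probability $S$ reaches every level $R_k$ within a finite time.
\end{proof}

\begin{thm}\label{sharp}
Let $d\ge2$, $1\le\beta<\infty$ and $1\le q\le\infty$. For every $\gamma>\gamma_*$ there are $\rho\in A_\beta$ and $B$ satisfying (H1), (H2) and $[B]_q=O(|x|^\gamma)$ such that the process explodes. In the exceptional cases the same holds for $\gamma=\gamma_*$. If $\beta=1$, one can take $\rho\equiv1$.
\end{thm}
\begin{proof}
For $\theta<1$ use Proposition \ref{network}, and for the exceptional case $q=(d-1)/2>1$ use Proposition \ref{corner}. It remains to treat $\theta=1$ and $\gamma>1$. Take $\rho\equiv1$ and
\[
B=\big(f(x_1),-f'(x_1)x_2,0,\dots,0\big),\qquad f(t)=(1+t^2)^{\gamma/2}.
\]
Then $\operatorname{div}B=0$ and $|B|\le C\jx^\gamma$. The first coordinate solves $dX^1=f(X^1)\,dt+dW^1$, which explodes by Feller's test.
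\end{proof}

Solving $\gamma_*\ge0$ for $q$ gives the exact range for uniformly local bounds.

\begin{cor}
Let $d\ge2$. The condition $\sup_x[B]_q(x)<\infty$ excludes explosion for all $\rho\in A_\beta$ and all $B$ satisfying (H1), (H2) if and only if
\[
\begin{array}{ll}
q\ge1&\text{for }d=2,\ \beta\le2,\\[2pt]
q>1&\text{for }d=3,\ \beta=1,\\[2pt]
q\ge\dfrac{\beta^2d(d-1)}{3\beta d-\beta-2}&\text{for }\beta\le2,\ \beta(d-1)>2,\\[8pt]
q\ge\beta d&\text{for }\beta>2 .
\end{array}
\]
For $\rho\equiv1$ and $d\ge4$ the exact range is $q\ge d/3$.
\end{cor}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{crit}]
Let $O$ be a bounded open set with smooth boundary and $\overline O\subset E$, and let $\tau_O$ be its exit time. Since $|b|\in L^p(O,dx)$ with $p>d$, the operator
\[
\lambda-L:H^{2,p}(O)\cap H_0^{1,p}(O)\to L^p(O)
\]
is a compact perturbation of the isomorphism $\lambda-\frac12\Delta$. It is injective, because $\int u\,(\lambda-L)u\,dm=\frac12\int e_\lambda(u)\,dm$. So for bounded Borel $f$ the equation $(\lambda-L)u=f$ has a solution $u\in C^1(\overline O)$ in this space. It\^o's formula for Sobolev functions \cite[Section 3]{KR} gives
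\begin{equation}\label{rep}
u(x)=\EE_x\int_0^{\tau_O}e^{-\lambda t}f(X_t)\,dt .
\end{equation}
Choose such sets $O_k\uparrow E$ with $\overline O_k\subset O_{k+1}$, so that $\tau_{O_k}\uparrow\zeta$. Let $u_k$ be the solution on $O_k$ for $f=\lambda$, extended by zero. Then $1-u_k=\EE_\cdot\,e^{-\lambda\tau_{O_k}}$ decreases to $h:=\EE_\cdot\,e^{-\lambda\zeta}$.

(i) The function $1-u_k$ satisfies the equation of $\lambda$-harmonicity in $O_k$. Hence it satisfies \eqref{cacc} for $\eta$ supported in $O_k$, and the sequence is bounded in $H^{1,2}_{loc}(E,dx)$. Passing to the weak limit shows that $h$ is $\lambda$-harmonic. So $h=0$ a.e., that is, $P_t1=1$ a.e.\ for all $t$. By the strong Feller property, $P_t1=1$ everywhere on $E$.

(ii) Let $f\ge0$ in \eqref{rep}, and test the equation with $\min\{u/\eps,1\}$. The second order term is nonnegative and the term containing $B$ vanishes. Letting $\eps\to0$ gives $\lambda\int u\,dm\le\int f\,dm$. Letting $O\uparrow E$, we see that the resolvent $(\mathcal R_\lambda)$ of the process satisfies $\|\lambda\mathcal R_\lambda\|\le1$ on $L^1(m)$ for all $\lambda>0$.

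Since $\zeta=\infty$, It\^o's formula gives $\mathcal R_\lambda(\lambda-L)f=f$ a.e.\ for $f\in C_0^\infty(\R^d)$. In particular $L$ is dissipative on $L^1(m)$.

Suppose that $g\in L^\infty(m)$ annihilates $(\lambda-L)C_0^\infty(\R^d)$. By elliptic regularity $g\rho\in H^{1,p}_{loc}(\R^d,dx)$, so $g\in H^{1,p}_{loc}(E,dx)$. Integration by parts shows that $g$ is $\lambda$-harmonic for the drift $-B$. For the $\lambda$ given by the assumption, this means $g=0$.

By the Lumer--Phillips theorem, the closure of $L$ generates a contraction semigroup on $L^1(m)$. Its resolvent is $(\mathcal R_\lambda)$, so this semigroup is $(P_t)$. Since $\int Lf\,dm=0$ on the core $C_0^\infty(\R^d)$, the measure $m$ is invariant.

(iii) Suppose that the process does not explode, and take $\lambda=1$. Then $u_k\uparrow1$. We test $(1-L)u_k=1$ with $u_k\chi^2$ and use (H2). This gives
\[
\int u_k^2\,B\cdot\nabla(\chi^2)\,dm+\int|\nabla(u_k\chi)|^2dm=\int u_k^2|\nabla\chi|^2dm+2\int u_k(1-u_k)\chi^2dm .
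\]
By dominated convergence, $\int B\cdot\nabla(\chi^2)\,dm\le\int|\nabla\chi|^2dm$. This contradicts the assumption.
\end{proof}

\end{document}
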